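\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Cur{\operatorname{Cur}}
\def\End{\operatorname{End}}
\def\Vect{\operatorname{Vect}}
\def\GK{\operatorname{GKdim}}
\def\trdeg{\operatorname{trdeg}}
\def\ooc#1{\mathbin{\circ_{(#1)}}}
\def\cR{\mathcal R}
\def\cD{\mathcal D}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title[Simple Novikov conformal algebras]{Simple Novikov conformal algebras without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Novikov algebra, conformal algebra, simple algebra, differentially simple algebra, seminormalization}
\subjclass[2020]{17B69, 17D25, 13N15, 13F45}

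\begin{document}

\begin{abstract}
We classify all simple Novikov conformal algebras over an arbitrary field of characteristic zero, with no restriction on rank, generators, or locality. The classifying data include a differentially simple domain $A$ and an element $c$ of its seminormalization; the algebra is quadratic exactly when $c\in A$. A finitely generated simple algebra of Gelfand--Kirillov dimension less than two is finite or comes from vector fields on a smooth affine curve, whereas non-quadratic ones exist in dimension two. We also prove that a semisimple algebra with the minimal condition on ideals is a direct sum of simple ones, and that a simple Novikov conformal superalgebra has no odd part.
\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras were introduced by V.~Kac \cite{Kac} as an algebraic language for operator product expansions. Their structure theory is most complete for finite algebras, i.e., those finitely generated as modules over $H=\Bbbk[\partial]$; see \cite{DK} for the Lie and associative cases. Beyond this class one usually imposes a growth condition, as in the description of finitely generated simple associative conformal algebras of linear growth \cite{Ret,Kol}.

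Novikov algebras go back to \cite{GD,BN}. In characteristic zero, the finite-dimensional simple ones are fields \cite{Zel}, and infinite-dimensional simple ones with a suitable locally finite element were described in \cite{Xu01}. In positive characteristic, the finite-dimensional simple ones come from differentially simple commutative algebras \cite{ZZ,LPX26}. Novikov conformal algebras were defined in \cite{HL}. Kolesnikov and Liu \cite{KL} proved that over an algebraically closed field of characteristic zero a finite simple Novikov conformal algebra is $\Cur\Bbbk$ or a Virasoro-like algebra $\mathcal V_\alpha$, and that a finite semisimple one is a direct sum of these. Infinite simple examples arise from simple Novikov--Poisson algebras \cite{XH}. All these algebras are quadratic, so it is natural to ask whether every simple Novikov conformal algebra is.

We remove both finiteness and algebraic closedness from the theorem of \cite{KL}, and answer this question in the negative. Our main result (Theorem~\ref{thm:main}) says that the simple Novikov conformal algebras are exactly the spaces
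\[
\{u\in F[\partial]\mid e^{c\partial}u\in P[[\partial]]\},
\qquad
a\ooc{\lambda}b=a(-\lambda)\,(Db+\beta\partial b+\xi b)(\lambda+\partial).
\]
Here $F$ is the fraction field of a differentially simple domain $A$, $P$ is an invertible fractional ideal, $c$ lies in the seminormalization of $A$, $D$ is a derivation of $F$, and $\beta,\xi\in F$; the conditions on these data are listed in Definition~\ref{def:datum}. The algebra determines the data up to explicit changes (Theorem~\ref{thm:iso}), and it is quadratic if and only if $c\in A$ (Theorem~\ref{thm:quad}). Differentially simple domains themselves are not enumerated here. For finitely generated algebras of Gelfand--Kirillov dimension less than two, however, the answer is fully explicit (Theorem~\ref{thm:growth}) and consists of quadratic algebras. In dimension two there is a non-quadratic example (Example~\ref{ex:exotic}).

Like \cite{ZZ,KL}, we study right multiplications and the derivations induced on them by left multiplications. The argument of \cite{KL} continues with the theory of associative conformal algebras having a finite faithful representation, which is not available here. We use instead the ordinary algebra generated by the coefficients of the right multiplications. It turns out to be a polynomial ring $A[t]$ with $[t,\partial]=1$, so the conformal algebra is a module over a Weyl algebra. The element $c$ is the unique eigenvalue of $t$ on this module, and the locality axiom becomes the subintegrality condition of Roberts and Singh \cite{RS}.

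Section~2 contains the definitions and the construction, and Section~3 deals with the right multiplication algebra. The simple and semisimple algebras are described in Section~4. In Section~5 we study quadratic algebras and growth. Section~6 shows that no new simple objects appear among superalgebras.

\section{Novikov conformal algebras}

Throughout, $\Bbbk$ is a field of characteristic zero. A \emph{Novikov conformal algebra} \cite{HL} is an $H$-module $V$ with a bilinear operation $\ooc{\lambda}\colon V\times V\to V[\lambda]$ such that $\partial a\ooc{\lambda}b=-\lambda(a\ooc{\lambda}b)$, $a\ooc{\lambda}\partial b=(\lambda+\partial)(a\ooc{\lambda}b)$, and
\begin{gather}
(a\ooc{\lambda}b)\ooc{\lambda+\mu}v-a\ooc{\lambda}(b\ooc{\mu}v)
=(b\ooc{\mu}a)\ooc{\lambda+\mu}v-b\ooc{\mu}(a\ooc{\lambda}v),\label{eq:LS}\\
(a\ooc{\lambda}b)\ooc{\lambda+\mu}v=(a\ooc{\lambda}v)\ooc{-\mu-\partial}b.\label{eq:RC}
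\end{gather}
An \emph{ideal} is an $H$-submodule $I$ with $I\ooc{\lambda}V+V\ooc{\lambda}I\subseteq I[\lambda]$. The algebra is \emph{simple} if its product is nonzero and it has no nonzero proper ideals. It is \emph{semisimple} if $I\ooc{\lambda}I\ne0$ for every nonzero ideal $I$. Its \emph{rank} is the dimension of $\Bbbk(\partial)\otimes_HV$ over $\Bbbk(\partial)$. It is \emph{quadratic} if $V=HW$ for a subspace $W$ with $W\ooc{\lambda}W\subseteq W+\lambda W+\partial W$.

\begin{example}[\cite{HL,KL}]\label{ex:NP}
A Novikov--Poisson algebra is a Novikov algebra $(W,\circ)$ with an associative commutative product $*$ such that
\[
(x\circ y)*z=(x*z)\circ y,\qquad x*(y\circ z-z\circ y)=y\circ(x*z)-z\circ(x*y).
\]
The rule $x\ooc{\lambda}y=x\circ y+(\lambda+\partial)(x*y)$ makes $H\otimes W$ a quadratic Novikov conformal algebra.
\end{example}

\begin{example}\label{ex:field}
Let $F$ be a field containing $\Bbbk$, let $D$ be a $\Bbbk$-derivation of $F$, and let $\beta,\xi\in F$. Let $D$ act on the coefficients of polynomials, and put
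\begin{equation}\label{eq:prod}
\cD=D+\beta\partial+\xi,\qquad a\ooc{\lambda}b=a(-\lambda)\,(\cD b)(\lambda+\partial),\quad a,b\in F[\partial].
\end{equation}
This is a Novikov conformal algebra. Indeed, let $x=-\lambda$, $y=-\mu$, $z=\lambda+\mu+\partial$. Both sides of \eqref{eq:RC} equal $a(x)(\cD b)(y)(\cD v)(z)$, and both sides of \eqref{eq:LS} equal $-a(x)b(y)\bigl((D+\beta\partial)\cD v\bigr)(z)$.
\end{example}

The simple algebras will be subalgebras of those in Example~\ref{ex:field}. Let $A$ be a unital commutative domain over $\Bbbk$ with fraction field $F$, and let $c\in F$. For an $A$-submodule $Q\subseteq F$ put
\[
M(Q,c)=\{u\in F[\partial]\mid e^{c\partial}u\in Q[[\partial]]\},\qquad C=M(A,c).
\]
These spaces depend only on the coset $c+A$. Consider the operators $s=d/d\partial$ and $t=c+s$ on $F[\partial]$. Since $e^{c\partial}(tu)=\frac{d}{d\partial}(e^{c\partial}u)$, the space $M(Q,c)$ consists of all $u$ such that $(t^nu)(0)\in Q$ for every $n\ge0$. It is stable under $A$, $t$, and $\partial$. For $r\in F[\partial]$ define
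\begin{equation}\label{eq:hat}
\hat r_\lambda u=r(-\lambda)u(\lambda+\partial),\qquad\text{so that}\qquad
\hat r_\lambda=r(-\lambda)e^{-\lambda c}e^{\lambda t}.
\end{equation}
If $r\in M(Q,c)$, then the coefficients of the series $\hat r_\lambda$ lie in $Q[t]$.

We call $c$ \emph{subintegral} over $A$ if $C$ contains a polynomial $\varepsilon$ with $\varepsilon(0)=1$. For instance, if $c^2,c^3\in A$, then $\varepsilon=1-c\partial$ works. Writing $\varepsilon=1+\sum_i c_i\partial^i/i!$, the condition reads $c^n+\sum_i\binom ni c_ic^{n-i}\in A$ for all $n\ge1$. By the theorem of Roberts and Singh \cite{RS} (see also \cite{Vit}), the elements with this property form the \emph{seminormalization} of $A$. This is the least subring of $F$ that contains $A$ and contains an element whenever it contains its square and its cube. Our proofs use only the definition by means of $\varepsilon$.

\begin{lemma}\label{lem:lattice}
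{\rm(i)} Let $N\subseteq F[\partial]$ be a subspace stable under $A$, $t$, $\partial$, and let $Q=N(0)=\{u(0)\mid u\in N\}$. Then $N\subseteq M(Q,c)$, with equality if $Q$ is an invertible fractional ideal.

{\rm(ii)} If $c$ is subintegral over $A$, then $M(Q,c)(0)=Q$ for every $A$-submodule $Q\subseteq F$, and $C\cap F\neq0$.
\end{lemma}

\begin{proof}
(i) The inclusion is clear. For $r\in C$ and $u\in N$ we have $\hat r_\lambda u\in N[\lambda]$ by \eqref{eq:hat}. The substitution $\lambda=-\partial$ gives $u(0)r\in N$, so $QC\subseteq N$. If $Q$ is invertible, write $1=\sum q_iq_i^*$ with $q_i\in Q$, $q_i^*\in Q^{-1}$. Then every $u\in M(Q,c)$ equals $\sum q_i(q_i^*u)\in QC$.

(ii) We have $Q\varepsilon\subseteq M(Q,c)$. The leading coefficient in $\lambda$ of $\hat\varepsilon_\lambda\varepsilon\in C[\lambda]$ is, up to sign, the square of the leading coefficient of $\varepsilon$.
\end{proof}

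\begin{definition}\label{def:datum}
An \emph{admissible datum} $\Delta=(A,P,c,D,\beta,\xi)$ consists of a unital commutative domain $A$ over $\Bbbk$ with fraction field $F$, an invertible fractional ideal $P\subseteq F$, an element $c\in F$ subintegral over $A$, a $\Bbbk$-derivation $D$ of $F$, and $\beta,\xi\in F$, such that
\begin{itemize}
\item[(A1)] $P\cdot D(A)\subseteq A$, \ $(D+\xi)(P)\subseteq A$, \ $(\beta-Dc)P\subseteq A$;
\item[(A2)] no nonzero proper ideal of $A$ is stable under all $pD$, $p\in P$;
\item[(A3)] $(D,\beta,\xi)\ne(0,0,0)$.
\end{itemize}
We denote by $V(\Delta)$ the space $M(P,c)$ with the product \eqref{eq:prod}.
\end{definition}

The additive span $P\cdot D(A)$ is an ideal of $A$ stable under $PD$. So, for any nonzero $A$-submodule $P$ of $F$, conditions (A1) and (A2) imply
\begin{equation}\label{eq:dich}
P\cdot D(A)=A\ \text{ if } D\neq0,\qquad A=P=F\ \text{ if }D=0.
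\end{equation}

\section{The right multiplication algebra}

Let $V$ be an arbitrary Novikov conformal algebra. Put
\[
L^a_\lambda v=a\ooc{\lambda}v,\qquad R^a_\lambda v=v\ooc{-\lambda-\partial}a.
\]
We regard $L^a_\lambda$ and $R^a_\lambda$ as power series in $\lambda$ over $\End_\Bbbk V$, with polynomial values on each vector. For an operator $f$ write $f'=[f,\partial]$. Then $(R^a_\lambda)'=\lambda R^a_\lambda$ and $R^{\partial a}_\lambda=-\lambda R^a_\lambda$, and likewise for $L$. Let $\cR$ be the subalgebra of $\End_\Bbbk V$, not assumed unital, generated by the coefficients of all $R^a_\lambda$. The map $f\mapsto f'$ is a locally nilpotent derivation of $\cR$.

For finite $V$, the case $m=1$ of the next lemma is \cite[Proposition~1]{KL}.

\begin{lemma}\label{lem:rel}
The algebra $\cR$ is commutative. If $\Phi=R^{b_1}_{\mu_1}\cdots R^{b_m}_{\mu_m}$ and $\mu=\mu_1+\dots+\mu_m$, then
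\begin{equation}\label{eq:rel}
L^{\Phi a}_{\lambda+\mu}=\Phi L^a_\lambda,\qquad
R^{\Phi a}_{\lambda+\mu}=\Phi R^a_\lambda-[\Phi,L^a_\lambda].
\end{equation}
\end{lemma}

\begin{proof}
Since $a\ooc{\lambda}b=R^b_{-\lambda-\partial}a$, sesqui-linearity allows us to replace $a\ooc{\lambda}b$ with $R^b_\mu a$ in the superscript of $L_{\lambda+\mu}$ or $R_{\lambda+\mu}$. So \eqref{eq:RC} is the first formula for $m=1$. Apply this formula to $v$ and put $\lambda=-\mu-\nu-\partial$. We get $R^v_\nu R^b_\mu a=R^b_\mu R^v_\nu a$, so $\cR$ is commutative.

Now write \eqref{eq:LS} for the triple $a,v,b$ with parameters $\lambda,\nu$, and put $\nu=-\lambda-\mu-\partial$. The result is
\[
R^b_\mu L^a_\lambda-L^a_\lambda R^b_\mu=R^b_\mu R^a_\lambda-R^{a\ooc{\lambda}b}_{\lambda+\mu},
\]
which is the second formula for $m=1$. In particular, $[R^b_\mu,L^a_\lambda]$ has coefficients in $\cR$. If \eqref{eq:rel} holds for $\Phi$ and $\Psi=R^b_\nu$, then $L^{\Psi\Phi a}_{\lambda+\mu+\nu}=\Psi\Phi L^a_\lambda$ and
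\[
R^{\Psi\Phi a}_{\lambda+\mu+\nu}
=\Psi\bigl(\Phi R^a_\lambda-[\Phi,L^a_\lambda]\bigr)-[\Psi,\Phi L^a_\lambda]
=\Psi\Phi R^a_\lambda-[\Psi\Phi,L^a_\lambda].\qedhere
\]
\end{proof}

Thus commutators with the coefficients of $L^a_\lambda$ are derivations of $\cR$. An ideal of $\cR$ is called \emph{invariant} if it is stable under these derivations and under $f\mapsto f'$.

Replace $\lambda$ with $\lambda-\mu$ in \eqref{eq:rel}, expand in powers of $\mu$, and use $\mu^j\Phi=\Phi^{(j)}$. Since the coefficients of the series $\Phi$ span $\cR$, for every $f\in\cR$ we obtain
\begin{equation}\label{eq:relf}
\begin{split}
L^{fa}_\lambda&=\sum_{j\ge0}\frac{(-1)^j}{j!}f^{(j)}\frac{d^jL^a_\lambda}{d\lambda^j},\\
R^{fa}_\lambda&=\sum_{j\ge0}\frac{(-1)^j}{j!}
\Bigl(f^{(j)}\frac{d^jR^a_\lambda}{d\lambda^j}-\Bigl[f^{(j)},\frac{d^jL^a_\lambda}{d\lambda^j}\Bigr]\Bigr).
\end{split}
\end{equation}

The following is a form of Posner's theorem \cite{Pos} that a differentially simple commutative ring has an identity.

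\begin{lemma}\label{lem:posner}
Let $S$ be a commutative associative algebra with a family of derivations. Let $J$ be minimal among the nonzero ideals stable under this family, and suppose $J^2\ne0$. Then $J$ is generated by an idempotent.
\end{lemma}

\begin{proof}
The annihilator of $J$ in $J$ is a stable ideal, hence zero. Take $0\ne x\in J$. The elements $y\,\theta(x)$, where $y\in J$ and $\theta$ is a possibly empty word in the derivations, span a nonzero stable ideal contained in $J$. Therefore $x=\sum_i y_i\theta_i(x)$ with $y_i\in J$. Let $m$ bound the lengths of the $\theta_i$. Let $K\subseteq J$ be the ideal generated by the finitely many elements $\eta(y_i)$, where $\eta$ is a word of length at most $2m$ in the derivations occurring in the $\theta_i$.

Iterating the expression for $x$, we write $x$ as a sum of products $\eta_1(y_{i_1})\cdots\eta_n(y_{i_n})\theta(x)$ in which the words have total length at most $nm$. At least half of the $\eta_j$ have length at most $2m$. As $n$ is arbitrary, $x\in\bigcap_nK^n$. This intersection is stable, because a derivation maps $K^{n+1}$ into $K^n$. Hence $J=K=K^2$. By Nakayama's lemma, a finitely generated idempotent ideal is generated by an idempotent.
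\end{proof}

\begin{proposition}\label{prop:minimal}
{\rm(i)} A minimal ideal $I$ of $V$ with $I\ooc{\lambda}I\neq0$ is a simple algebra and a direct summand of $V$.

{\rm(ii)} If $V$ is simple, then $\cR$ is a domain containing $\mathrm{id}_V$, and it has no nonzero proper invariant ideals.
\end{proposition}

\begin{proof}
(i) Let $S$ be the image of $\cR$ in $\End_\Bbbk I$; our derivations descend to $S$. Let $J\ne0$ be the ideal of $S$ generated by the coefficients of $R^b_\lambda$, $b\in I$. It is invariant by \eqref{eq:rel} with $m=1$. If $J_1$ is any nonzero invariant ideal of $S$, then $J_1I$ is a nonzero ideal of $V$, so $J_1I=I$. Then \eqref{eq:relf} gives $J\subseteq J_1$. Thus $J$ is the least nonzero invariant ideal, and $JI=I$ implies $J^2\neq0$.

By Lemma~\ref{lem:posner}, $J$ is generated by an idempotent, which acts identically on $I=JI$. Lift it to an element $e$ of the ideal of $\cR$ generated by the coefficients of $R^b_\lambda$, $b\in I$. Then $eV\subseteq I$, so $e$ is a projection onto $I$. Derivations of a commutative algebra kill idempotents. Hence $e$ commutes with $\partial$ and with all multiplications, and $V=I\oplus\ker e$ is a direct sum of ideals. Ideals of $I$ are therefore ideals of $V$, so $I$ is simple.

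(ii) Take $I=V$ above; then $J=S=\cR$ and $e=\mathrm{id}_V$. In characteristic zero the nilradical is stable under derivations, so $\cR$ is reduced. If $xy=0$ and $\delta$ is a derivation, then $(x\,\delta y)^2=-xy\,\delta x\,\delta y=0$. So the annihilator of $x$ is invariant, and it vanishes for $x\ne0$.
\end{proof}

\section{Simple and semisimple Novikov conformal algebras}

We first verify that the construction gives simple algebras.

\begin{proposition}\label{prop:converse}
If $\Delta$ is admissible, then $V=V(\Delta)$ is a simple Novikov conformal algebra, and $\cR=A[t]$.
\end{proposition}

\begin{proof}
Put $T=D+\xi$. For $b\in V$, condition (A1) gives
\[
e^{c\partial}\cD b=\bigl(T+(\beta-Dc)\partial\bigr)(e^{c\partial}b)\in A[[\partial]].
\]
So $R^b_\lambda=\widehat{(\cD b)}_\lambda$ has coefficients in $A[t]$, and $V$ is a subalgebra of $F[\partial]$. By Lemma~\ref{lem:lattice}, $V(0)=P$. The nonzero $F$-space $FV$ is stable under $s$ and $\partial$, so $FV=F[\partial]$. Hence $A[t]$ acts faithfully on $V$, and $\cR\subseteq A[t]$.

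Suppose $D=0$. Then $A=F$ and $V=F[\partial]$. The algebra $\cR$ contains all $F$-multiples of the coefficients of $(\xi-\beta\lambda)e^{\lambda s}$. These include polynomials in $s$ of every degree, so $\cR=F[s]=A[t]$.

Suppose $D\ne0$. From \eqref{eq:prod} we get
\begin{equation}\label{eq:Lalpha}
[L^a_\lambda,\alpha]=D(\alpha)\,\hat a_\lambda,\qquad a\in V,\ \alpha\in A.
\end{equation}
Let $\Lambda=\cR\cap A$. Putting $\lambda=0$ in $R^b_\lambda$ and in \eqref{eq:Lalpha}, we see that $\Lambda$ contains $T(P)$ and the ideal $P\cdot D(\Lambda)$ of $A$. This ideal is therefore stable under $PD$. It is nonzero, because
\[
DT(\alpha^2p)-2\alpha DT(\alpha p)+\alpha^2DT(p)=2(D\alpha)^2p
\]
shows that $DT(P)\ne0$. By (A2), $\Lambda=A$. The coefficient of $\lambda$ in \eqref{eq:Lalpha} lies in $D(\alpha)a(0)t+A$, so $t\in\cR$ by \eqref{eq:dich}. Again $\cR=A[t]$.

Now let $I\neq0$ be an ideal of $V$. It is stable under $A$, $t$, $\partial$, so $Q=I(0)$ is nonzero by Lemma~\ref{lem:lattice}. Evaluating $a\ooc{\lambda}u$, for $a\in V$ and $u\in I$, at $\lambda=\partial=0$ gives $P\cdot T(Q)\subseteq Q$. For $\alpha$ in the ideal $J=QP^{-1}$ of $A$ and $p,q\in P$,
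\[
pD(\alpha)q=pT(\alpha q)-\alpha\,pT(q)\in Q.
\]
So $J$ is stable under $PD$. Hence $J=A$ and $Q=P$, and Lemma~\ref{lem:lattice} gives $I=V$.
\end{proof}

In the next two lemmas $V$ is an arbitrary simple Novikov conformal algebra. Let $A=\{f\in\cR\mid f'=0\}$, and let $F$ be the fraction field of this domain.

\begin{lemma}\label{lem:weyl}
There is $t\in\cR$ such that $t'=1$ and $\cR=A[t]$ is a polynomial ring. The $A$-module $V$ is torsion-free. Moreover, there are $c\in F$ and an $F$-space $U$ such that $F\otimes_AV=U[\partial]$, with $t$ acting as $c+d/d\partial$.
\end{lemma}

\begin{proof}
Let $R^b_\lambda=\sum_n p_n\lambda^n$. Then $p_{n+1}'=p_n$, and for $y\in\cR$ we have
\[
p_ny=(p_{n+1}y-p_{n+2}y'+p_{n+3}y''-\cdots)',
\]
the sum being finite. Such products span $\cR$, so $1=t'$ for some $t\in\cR$. Since the derivation is locally nilpotent, $\cR=A[t]$. The series $R^b_\lambda e^{-\lambda t}$ is killed by the derivation, so
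\begin{equation}\label{eq:g}
R^b_\lambda=g_b(\lambda)e^{\lambda t},\qquad g_b\in A[[\lambda]].
\end{equation}

Suppose $\alpha v=0$ with $0\ne\alpha\in A$. By \eqref{eq:relf}, $\alpha L^v_\lambda=0$ and $\alpha R^v_\lambda=[\alpha,L^v_\lambda]$. Hence $\alpha^2R^v_\lambda=[\alpha,\alpha L^v_\lambda]=0$, and $R^v_\lambda=0$. So the $A$-torsion $N$ of $V$ satisfies $V\ooc{\lambda}N=0$. Being stable under $\partial$ and $\cR$, it is a proper ideal, so $N=0$.

Choose $b$ with $R^b_\lambda\neq0$. Then $p_n\in A[t]$ is nonzero for large $n$, and every vector of $F\otimes_AV$ is killed by $p_n$ for all large $n$. So $F\otimes_AV$ is a torsion $F[t]$-module. Suppose an irreducible $q\in F[t]$ kills a nonzero vector. Then $q$ divides $p_n$ for all large $n$. Hence $g_b(\lambda)e^{\lambda c}$ is a nonzero polynomial for every root $c$ of $q$ in the algebraic closure of $F$. At most one $c$ has this property, since $e^{\lambda\gamma}$ is not rational for $\gamma\ne0$. As $q$ is separable, it is a multiple of $t-c$, where $c\in F$ does not depend on $q$.

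Thus $s=t-c$ is locally nilpotent on $F\otimes_AV$, and $[s,\partial]=1$. In characteristic zero these two properties give $F\otimes_AV=U[\partial]$ with $U=\ker s$ and $s=d/d\partial$.
\end{proof}

We let $t$ act on $F[\partial]$ by the same formula $c+d/d\partial$, and use the notation $C$ and $\hat r_\lambda$ of Section~2.

\begin{lemma}\label{lem:rankone}
We have $\dim_FU=1$. After identifying $U$ with $F$, the product of $V\subseteq F[\partial]$ is given by \eqref{eq:prod} for some $D,\beta,\xi$. For all $b\in V$ and $\alpha\in A$, the polynomials $\cD b$, $D(\alpha)b$, and $(\beta-Dc)b$ belong to $C$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:g} to a nonzero vector of $U$. We see that $g_b(\lambda)e^{\lambda c}$ is a polynomial, which we write as $r_b(-\lambda)$. Then $r_b\in C$, the map $r\colon b\mapsto r_b$ is $H$-linear, and
\begin{equation}\label{eq:rb}
R^b_\lambda=\widehat{(r_b)}_\lambda,\qquad a\ooc{\lambda}b=r_b(\lambda+\partial)\,a(-\lambda).
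\end{equation}
For $f\in A\cup\{t\}$ put $\sigma^f_b=r_{fb}-fr_b\in C$. We compute $[L^a_\lambda,f]$ in two ways. By \eqref{eq:rb},
\[
[L^a_\lambda,f]\,b=\sigma^f_b(\lambda+\partial)\,a(-\lambda).
\]
On the other hand, \eqref{eq:relf} gives
\[
[L^a_\lambda,\alpha]=R^{\alpha a}_\lambda-\alpha R^a_\lambda\quad(\alpha\in A),\qquad
[L^a_\lambda,t]=R^{ta}_\lambda-\Bigl(t-\frac d{d\lambda}\Bigr)R^a_\lambda.
\]
Since $(t-d/d\lambda)\hat u_\lambda=\widehat{(tu)}_\lambda$ for $u\in F[\partial]$, in both cases $[L^a_\lambda,f]=\widehat{(\sigma^f_a)}_\lambda$. In the independent variables $x=-\lambda$ and $y=\lambda+\partial$, we obtain
\begin{equation}\label{eq:sym}
\sigma^f_b(y)\,a(x)=\sigma^f_a(x)\,b(y),\qquad a,b\in V.
\end{equation}

Suppose some $\sigma^f_a$ is nonzero, and choose $x_0\in\Bbbk$ with $\sigma^f_a(x_0)\ne0$. Then \eqref{eq:sym} gives $V\subseteq F[\partial]\,a(x_0)$, so $\dim_FU=1$. Suppose instead that all $\sigma^f_a$ vanish. Then $r$ is $\cR$-linear. Its kernel is a proper ideal of $V$, hence zero. So $r$ extends to an $F[t]$-linear embedding $U[\partial]\to F[\partial]$, which maps $U=\ker s$ into $F$. Again $\dim_FU=1$.

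Identify $U$ with $F$. By \eqref{eq:sym}, for nonzero $a,b\in V$ the rational functions $\sigma^f_a(x)/a(x)$ and $\sigma^f_b(y)/b(y)$ coincide. So they equal a constant $\kappa(f)\in F$, and
\[
r_{fb}=fr_b+\kappa(f)b,\qquad b\in V.
\]
This formula shows that $\kappa|_A$ is a $\Bbbk$-derivation $A\to F$. Extend it to a derivation $D$ of $F$. The map $r-D\colon V\to F[\partial]$ is $A[\partial]$-linear, so it extends to an $F[\partial]$-linear endomorphism of $F\otimes_AV=F[\partial]$. Thus it is the multiplication by a polynomial $w$. Taking $f=t$, we find
\[
\kappa(t)=[D+w,\,c+d/d\partial]=Dc-dw/d\partial.
\]
Hence $dw/d\partial\in F$, that is, $w=\beta\partial+\xi$ and $\kappa(t)=Dc-\beta$. Now $r_b=\cD b$, and the last assertion follows from $r_b\in C$ and $\kappa(f)b=\sigma^f_b\in C$.
\end{proof}

\begin{theorem}\label{thm:main}
A Novikov conformal algebra over a field of characteristic zero is simple if and only if it is isomorphic to $V(\Delta)$ for an admissible datum~$\Delta$.
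\end{theorem}

\begin{proof}
The ``if'' part is Proposition~\ref{prop:converse}. Let $V$ be simple, embed it into $F[\partial]$ by Lemma~\ref{lem:rankone}, and put $P=V(0)$. By Lemma~\ref{lem:lattice}(i), $V\subseteq M(P,c)$, so $P$ is a nonzero $A$-submodule of $F$. Evaluating the three polynomials of Lemma~\ref{lem:rankone} at $\partial=0$ gives (A1). Condition (A3) holds because the product is nonzero.

Let $J$ be an ideal of $A$ stable under $PD$. For $\alpha\in J$, the series $[L^a_\lambda,\alpha]=D(\alpha)\hat a_\lambda$ has coefficients in $D(\alpha)P[t]\subseteq J[t]$. So $J[t]$ is an invariant ideal of $\cR$, and (A2) follows from Proposition~\ref{prop:minimal}(ii).

Now use \eqref{eq:dich}. If $D=0$, then $A=P=F$ and $c\in A$. If $D\ne0$, then $P\cdot D(A)=A$, so $P$ is invertible. In this case $C\supseteq D(A)V$ gives $1\in C(0)$, so $c$ is subintegral. In both cases the datum is admissible, and $V=M(P,c)$ by Lemma~\ref{lem:lattice}(i).
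\end{proof}

The isomorphism criterion extends the one of Pozhidaev, Zakharov, and Zhelyabin for finite-dimensional Novikov algebras, quoted in \cite{LPX26}.

\begin{theorem}\label{thm:iso}
Let $\Delta$ and $\tilde\Delta$ be admissible. The isomorphisms $V(\Delta)\to V(\tilde\Delta)$ are exactly the maps $u\mapsto\gamma\varphi(u)$, where $\varphi\colon F\to\tilde F$ is a $\Bbbk$-isomorphism applied to the coefficients, $\gamma\in\tilde F^\times$, and
\begin{gather*}
\tilde A=\varphi(A),\qquad \tilde P=\gamma\varphi(P),\qquad \tilde c-\varphi(c)\in\tilde A,\\
\gamma\tilde D=\varphi D\varphi^{-1},\qquad \gamma\tilde\beta=\varphi(\beta),\qquad \gamma\tilde\xi+\tilde D\gamma=\varphi(\xi).
\end{gather*}
\end{theorem}

\begin{proof}
An isomorphism $\psi$ induces an isomorphism $\varphi\colon A[t]\to\tilde A[\tilde t\,]$ of the right multiplication algebras, which commutes with $f\mapsto f'$. So $\varphi(A)=\tilde A$ and $\varphi(t)=\tilde t+\alpha$ with $\alpha\in\tilde A$. Extend $\varphi$ to $F$, and extend $\psi$ semilinearly to a bijection $F[\partial]\to\tilde F[\partial]$. It carries $s$ to $s+\tilde c+\alpha-\varphi(c)$. Local nilpotence forces $\varphi(c)=\tilde c+\alpha$. So $\psi$ commutes with $s$ and $\partial$, whence $\psi(u)=\gamma\varphi(u)$ with $\gamma=\psi(1)\in\tilde F^\times$. Evaluation at zero gives $\tilde P=\gamma\varphi(P)$.

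A map of this form preserves products if and only if $\tilde\cD(\gamma\varphi(b))=\varphi(\cD b)$ for all $b\in V(\Delta)$. Comparing this equality for $b$ and for its $A$-multiples gives $\gamma\tilde D=\varphi D\varphi^{-1}$, and the last two conditions then follow. The converse is immediate from the same formulas.
\end{proof}

\begin{corollary}\label{cor:finite}
A simple Novikov conformal algebra of finite rank is finite. It is isomorphic to $F[\partial]$, where $F$ is a finite extension of $\Bbbk$ and the product of $a,b\in F$ is either $ab$ or $(\lambda+\partial+\alpha)ab$ with $\alpha\in F$. The field $F$, respectively the pair $(F,\alpha)$, is unique up to isomorphism.
\end{corollary}

\begin{proof}
If $0\ne v\in V(\Delta)$ and the elements $\alpha_i\in A$ are linearly independent over $\Bbbk$, then the $\alpha_iv$ are linearly independent over $H$. So $\dim_\Bbbk A<\infty$, whence $A=F$ and $D=0$. By Theorem~\ref{thm:iso}, the pair $(\beta,\xi)$ can be rescaled to $(0,1)$ or to $(1,\alpha)$, and uniqueness follows.
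\end{proof}

For algebraically closed $\Bbbk$, these are the algebras $\Cur\Bbbk$ and $\mathcal V_\alpha$ of \cite{KL}. The semisimple case of \cite{KL} extends as follows.

\begin{theorem}\label{thm:ss}
Let $V$ be a semisimple Novikov conformal algebra that satisfies the descending chain condition on ideals or has finite rank. Then $V$ is a finite direct sum of algebras $V(\Delta)$.
\end{theorem}

\begin{proof}
Under the chain condition, Proposition~\ref{prop:minimal}(i) splits off a simple summand of $V\ne0$. The complement is again semisimple, and the descending chain of successive complements terminates.

Let $V\ne0$ have finite rank. The $H$-torsion of a conformal algebra annihilates it, so $V$ is torsion-free. Choose a nonzero ideal $I$ of least rank. For every nonzero ideal $J\subseteq I$, the module $I/J$ is torsion, so $I\ooc{\lambda}I\subseteq J[\lambda]$. The intersection of all such $J$ is therefore a nonzero minimal ideal. Split it off and use induction on the rank.
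\end{proof}

\section{Quadratic algebras and growth}

\begin{theorem}\label{thm:quad}
For $V=V(\Delta)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $c\in A$;
\item[(ii)] $\beta P\subseteq A$;
\item[(iii)] $V$ comes from a Novikov--Poisson algebra as in Example~\ref{ex:NP};
\item[(iv)] $V$ is quadratic.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (A1) shows that (i) implies (ii). Assume (ii), so that $P\cdot Dc\subseteq A$. By Lemma~\ref{lem:lattice}(ii),
\[
J=C\cap F=\{\alpha\in A\mid \alpha c^n\in A\text{ for all }n\ge0\}
\]
is a nonzero ideal of $A$. For $\alpha\in J$ and $p\in P$ we have
\[
pD(\alpha)c^n=pD(\alpha c^n)-n\alpha c^{n-1}pDc\in A.
\]
So $J=A$ by (A2), and (i) holds.

If (i) and (ii) hold, then $V=P[\partial]$. The operations $x\circ y=x(Dy+\xi y)$ and $x*y=\beta xy$ preserve $P$ and satisfy the identities of Example~\ref{ex:NP}. This gives (iii), and hence (iv).

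Assume (iv), with $V=HW$. If $\beta=0$, then (ii) holds. If $\beta\neq0$, then for nonzero $a,b\in W$ the product $a\ooc{\lambda}b$ has degree $\deg a+\deg b+1$ in $\lambda$. This forces $W\subseteq F$. Then $V$ is stable under $s$, hence under $c=t-s$. So $cP\subseteq P$, and $c\in A$ because $P$ is invertible.
\end{proof}

Let $V$ be generated by a finite set, and let $V_n$ be the $H$-span of the coefficients of all products of at most $n$ generators. Following \cite{Ret}, put
\[
\GK V=\limsup_{n\to\infty}\frac{\log\operatorname{rank}V_n}{\log n}.
\]

\begin{lemma}\label{lem:GK}
If $V=V(\Delta)$ is finitely generated, then $\GK V\ge\trdeg_\Bbbk F$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d\in A$ be algebraically independent. Since they lie in $\cR$, there is $m$ such that $\alpha_iV_n\subseteq V_{n+m}$ for all $i$ and $n$. Multiplying a nonzero generator by the monomials of degree at most $n$ in the $\alpha_i$, we get $\binom{n+d}{d}$ elements of $V_{1+nm}$ that are independent over $H$.
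\end{proof}

Let $Y$ be a smooth irreducible affine curve over $\Bbbk$, let $\nabla$ be a connection on its tangent bundle, and let $\omega$ be a regular $1$-form. Denote by $V(Y,\nabla,\omega)$ the module $H\otimes\Vect(Y)$ with the product
\[
u\ooc{\lambda}v=\nabla_uv+(\lambda+\partial)\,\omega(v)u,\qquad u,v\in\Vect(Y).
\]

\begin{theorem}\label{thm:growth}
A finitely generated simple Novikov conformal algebra $V$ with $\GK V<2$ is either finite or isomorphic to some $V(Y,\nabla,\omega)$. Each $V(Y,\nabla,\omega)$ is a finitely generated simple Novikov conformal algebra of Gelfand--Kirillov dimension one, and it determines the triple $(Y,\nabla,\omega)$ up to isomorphism.
\end{theorem}

\begin{proof}
Given a triple, choose a nonzero rational vector field $D$. Put $A=\Bbbk[Y]$ and $c=0$, and define $P,\beta,\xi$ by
\[
PD=\Vect(Y),\qquad \beta=\omega(D),\qquad \nabla_DD=\xi D.
\]
Condition (A1) expresses the regularity of $\nabla$ and $\omega$. Condition (A2) holds because a vector field not vanishing at a point lowers every positive order of vanishing there. So $V(Y,\nabla,\omega)=V(\Delta)$ is simple. The formulas of Theorem~\ref{thm:iso} describe an isomorphism of triples together with a change of $D$, which proves uniqueness.

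Finitely many elements of $V(\Delta)$ suffice to generate the affine algebra $\cR=A[t]$ by their right multiplications. Together with generators of the $A$-module $P$, they generate $V(\Delta)=P[\partial]$. The orders of the poles of the coefficients of elements of $V_n$ are $O(n)$, and these poles lie in a fixed finite subset of the projective model of $Y$. So $\operatorname{rank}V_n=O(n)$, and the dimension is one by Lemma~\ref{lem:GK}.

Conversely, let $V=V(\Delta)$ be finitely generated with $\GK V<2$. Then $\trdeg_\Bbbk F\le1$. Let $F_0$ be the field generated over $\Bbbk$ by $\beta$, $\xi$, the coefficients of the generators and, if $F$ is not algebraic, a transcendental element $x$ together with $Dx$. This field is $D$-stable, so $V\subseteq F_0[\partial]$. Hence $P\subseteq F_0$ and $F=F_0$. If $F$ is algebraic, then $V$ has finite rank and Corollary~\ref{cor:finite} applies.

Otherwise $F$ is the function field of a smooth projective curve $Z$. Choose a nonempty affine open set $Z_0\subset Z$ on which $D$, $\beta$, $\xi$, and the coefficients of the generators are regular. Then $P\subseteq\Bbbk[Z_0]$. For $\alpha\in A$ and $0\ne p\in P$, all the functions $\alpha^np$ are regular on $Z_0$, so $A\subseteq\Bbbk[Z_0]$. Let $Y$ be the set of points of $Z$ at which all elements of $A$ are regular. It contains $Z_0$ and differs from $Z$, so it is open and affine, and $\Bbbk[Y]$ is the integral closure of $A$.

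By the Artin--Tate lemma, $A$ is finitely generated and $\Bbbk[Y]$ is a finite $A$-module. By Seidenberg's theorem \cite{Sei}, every derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. So the nonzero conductor of $\Bbbk[Y]$ in $A$ is stable under $PD$, and $A=\Bbbk[Y]$ by (A2).

By Lemma~\ref{lem:lattice}(ii), there is $\alpha\neq0$ with $\alpha c^n\in A$ for all $n$. Hence $c\in A$, and we may take $c=0$. Since $A$ is not a field, $D\ne0$. The submodule $PD$ of the invertible module $\Vect(Y)$ equals $J\Vect(Y)$ for an ideal $J$, and $J\supseteq P\cdot D(A)=A$. So $PD=\Vect(Y)$, and $\xi$, $\beta$ define $\nabla$, $\omega$ as above.
\end{proof}

To obtain a non-quadratic simple algebra we need a differentially simple domain that is not seminormal. A differentially simple domain that is not normal was constructed by Lequain \cite{Leq}. The device of an auxiliary derivation used below is in the spirit of \cite{GL}.

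\begin{example}\label{ex:exotic}
Let
\[
F=\Bbbk(x,z),\qquad D=\frac{\partial}{\partial x}+z\frac{\partial}{\partial z},\qquad c=\frac{z-1-x}{x},
\]
and let $A$ be the least $D$-stable subalgebra of $F$ containing $x,z,z^{-1},c^2,c^3$. Then
\[
V=\{u\in F[\partial]\mid e^{c\partial}u\in A[[\partial]]\},\qquad \cD=D+(Dc)\partial,
\]
\emph{is a finitely generated simple Novikov conformal algebra of Gelfand--Kirillov dimension two, and it is not quadratic.}
\end{example}

\begin{proof}
A nonzero $D$-stable ideal of $A$ has nonzero intersection with $\Bbbk[x,z^{\pm1}]$. On this algebra $D$ is locally finite, with generalized eigenspaces $\Bbbk[x]z^n$ and eigenvectors proportional to the $z^n$. So the ideal contains a unit, and (A2) holds for $P=A$. The element $c$ is subintegral, with $\varepsilon=1-c\partial$. Thus $(A,A,c,D,Dc,0)$ is admissible and $V$ is simple.

Embed $F$ into $\Bbbk((x))$ by $z\mapsto e^x$, so that $D$ becomes $d/dx$. The derivation $E=z\,\partial/\partial z$ of $F$ commutes with $D$. Hence
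\[
A_*=\{f\in F\mid f\in\Bbbk[[x]],\ Ef\in\Bbbk[[x]]\}
\]
is a $D$-stable subalgebra, and it contains $x$ and $z^{\pm1}$. We have $c\in x\Bbbk[[x]]$ and $Ec=z/x$. Therefore $c^2,c^3\in A_*$, but $c\notin A_*$. So $c\notin A$, and $V$ is not quadratic by Theorem~\ref{thm:quad}.

Choose finitely many elements of $V$ such that the algebra generated by the coefficients of their right multiplications contains $t,x,z^{\pm1},c^2,c^3$. Let $N$ be the subalgebra of $V$ generated by these elements and $\varepsilon$. Let $\cR_N\subseteq\cR$ be generated by the coefficients of $R^b_\lambda$, $b\in N$. By \eqref{eq:rel}, $\cR_N$ is stable under the commutator with $L^\varepsilon_0$, which acts on $A$ as $D$ by \eqref{eq:Lalpha}. So $\cR_N=A[t]$. Then $N$ is stable under $A,t,\partial$ and $N(0)=A$, whence $N=V$ by Lemma~\ref{lem:lattice}(i).

Finally, $V\subseteq\Bbbk[x^{\pm1},z^{\pm1}][\partial]$, and the exponents of $x$ and $z$ occurring in $V_n$ are $O(n)$. So $\GK V\le2$, and equality holds by Lemma~\ref{lem:GK}.
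\end{proof}

\section{Superalgebras}

A Novikov conformal superalgebra $V=V_{\bar0}\oplus V_{\bar1}$ is defined by multiplying the right-hand side of \eqref{eq:LS} by $(-1)^{|a||b|}$ and that of \eqref{eq:RC} by $(-1)^{|b||v|}$. Ideals are understood to be graded. The analogue of the next theorem for finite-dimensional Novikov superalgebras is due to Liu, Pei, and Xia \cite{LPX19}.

\begin{theorem}\label{thm:super}
A simple Novikov conformal superalgebra over a field of characteristic zero has zero odd part. Hence it is one of the algebras $V(\Delta)$.
\end{theorem}

\begin{proof}
Put $R^b_\mu v=(-1)^{|b||v|}v\ooc{-\mu-\partial}b$, and let brackets denote supercommutators. The proof of Lemma~\ref{lem:rel} shows that $\cR$ is supercommutative and that \eqref{eq:rel} and \eqref{eq:relf} hold as written. As in Proposition~\ref{prop:minimal}, a nonzero graded invariant ideal $J$ satisfies $JV=V$, and so $J=\cR$ by \eqref{eq:relf}. In particular, $\cR^2\ne0$. The argument of Lemma~\ref{lem:posner}, applied to homogeneous elements, gives $\cR=K=K^2$ for an ideal $K$ with finitely many homogeneous generators. Therefore $\cR$ is not nil.

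Left symmetry and \eqref{eq:rel} give
\[
[L^a_\lambda,L^b_\mu]=(-1)^{|a||b|}R^b_\mu L^a_\lambda-R^a_\lambda L^b_\mu.
\]
Replace $a$ with $\Phi a$, shift $\lambda$ as in \eqref{eq:rel}, and subtract $\Phi$ times the original identity. Taking coefficients of $\Phi$, we get
\[
(-1)^{|a||b|}[f,L^b_\mu]L^a_\lambda=[f,L^a_\lambda]L^b_\mu,\qquad f\in\cR.
\]
Let $a=b$ be odd, and let $X$ be the coefficient of $\lambda^n$ in $L^a_\lambda$. The coefficient of $\lambda^n\mu^n$ in the last identity gives $[f,X]X=0$. If $f$ is odd, the element $g=[f,X]$ is even, and $g^2=[f,gX]=0$. If $f$ is even, then $[f,X]$ is odd and so has square zero.

Thus the odd derivations under consideration map $\cR$ into its nilradical, which is a graded ideal containing $\cR_{\bar1}$. The even derivations preserve the nilradical, since the characteristic is zero. The nilradical is therefore a proper invariant ideal, and it vanishes. Hence $\cR_{\bar1}=0$, that is, $V\ooc{\lambda}V_{\bar1}=0$. Then $V_{\bar1}$ is a proper ideal of $V$, so $V_{\bar1}=0$.
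\end{proof}

\end{document}
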